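# Z-factory probes of hidden-sector gauge bosons with arbitrary decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most direct searches for a gauge boson $X$ that mixes kinetically with hypercharge assume that its decays are known. We prove that in $e^+e^-\to\gamma X$ one cut on the recoiling particles keeps at least 72.8% of the signal for every decay, and that this bound is sharp. The same cut removes the singular parts of the background. An analytic estimate for the FCC-ee $Z$ run then gives a statistical $2\sigma$ reach of $\eta=(0.9\text{–}2.1)\times10^{-3}$ for $m_X=30$–$80$ GeV. This is a factor of two to three beyond the best decay-independent projections we know of.

## I. Hidden gauge bosons with unknown decays

A $U(1)$ under which no Standard Model (SM) particle is charged can still be seen through its kinetic mixing with hypercharge [1]. Such factors are common in string constructions, where loop estimates give a mixing $\eta\sim10^{-3}$–$10^{-2}$ [2].

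Kumar and Wells [3] mapped the collider reach for this boson. They found that the LHC needs $\eta\gtrsim0.03$, and that the ILC does better below its kinematic limit through $\gamma X\to\gamma\mu^+\mu^-$. They assumed that $X$ cannot decay to hidden states. They noted that the photon recoil spectrum could reveal any decay, but did not work out that search.

Dimuon searches have since reached $\eta\sim10^{-3}$ [4], and there are detailed forecasts for dimuon and invisible decays [5–9]. All of these depend on the final state. At $\eta=10^{-3}$, a hidden width of $0.01\,m_X$ lowers the dimuon branching fraction to about $2\times10^{-7}$, and the hidden states need not be invisible.

Limits that hold for any decay are much weaker. Precision electroweak data give $\eta\lesssim0.03$ [5,10], which a GigaZ run could improve to about $4\times10^{-3}$ [5]. The closest earlier work to ours is by Liu, Wang and Yu [11], who studied photon recoil with inclusive $X$ decays at a Higgs factory. An inclusive search faces a difficulty, however. With no condition on the recoiling particles it is swamped by small-angle electron scattering, while a condition on them has an efficiency that depends on the decay.

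In this letter we resolve that difficulty with a cut whose worst-case efficiency can be found exactly. Two ingredients are known. An event axis in the decay of a vector has only two angular structures [12], with coefficients bounded by positivity as for the energy flow [13]. The linearized sphericity tensor is also standard [14]. To our knowledge the resulting efficiency bound is new, as is its use at the $Z$ pole.

We first describe the production of $X$ and prove the bound. We then compute the backgrounds and the reach. The bound is exact for tree-level production. The reach is an analytic estimate, made without simulation.

## II. Effective theory and production

We use the kinetic terms of Ref. [3],

$$
\mathcal L_K=-\tfrac14\hat B_{\mu\nu}\hat B^{\mu\nu}-\tfrac14\hat X_{\mu\nu}\hat X^{\mu\nu}+\tfrac{\chi}{2}\hat B_{\mu\nu}\hat X^{\mu\nu},\qquad \eta=\frac{\chi}{\sqrt{1-\chi^2}},
$$

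and allow $X$ any couplings to hidden matter. Write $m=m_X$ and $r=m^2/m_Z^2$. To first order in $\eta$, and away from $r=1$, the electron couplings are [5,8]

$$
g_{L,R}=e\,c_W\eta\,k_{L,R},\qquad k_L=\frac{1-r/(2c_W^2)}{1-r},\qquad k_R=\frac{1-r/c_W^2}{1-r}.\tag{1}
$$

Let $z=m^2/s$, so that the photon carries a fraction $x=1-z$ of the beam energy. We tag photons at an angle $\theta_1<\theta<\theta_2$ from either beam. Integrating the $\gamma X$ distribution of Ref. [3] gives

$$
\sigma(\gamma X)=\frac{\alpha(g_L^2+g_R^2)}{2s}K,\qquad
K=\frac{2(1+z^2)}{x}\ln\frac{\tan(\theta_2/2)}{\tan(\theta_1/2)}-x\Delta,\tag{2}
$$

where $\Delta=\cos\theta_1-\cos\theta_2$.

We will need the spin state of $X$. Consider $e^-(p_1)e^+(p_2)\to\gamma(k)X$, followed by $X\to f(q_1)\bar f(q_2)$ with a massless $f$ of the same chirality as the electron. The squared amplitude is proportional to [15]

$$
\frac{(p_1\cdot q_2)^2+(p_2\cdot q_1)^2}{(p_1\cdot k)(p_2\cdot k)}.\tag{3}
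$$

In the $X$ rest frame each term has the form $(1\pm\cos\vartheta)^2$, where $\vartheta$ is measured from one of the beams. This angular distribution determines the density matrix $\rho$. Hence $\rho$ is a mixture of states with spin projection $\pm1$ along some direction $\mathbf d$. This holds for any photon angle and any longitudinal beam polarization.

For a given mass hypothesis, the photon direction fixes the $X$ momentum $P$ and so its rest frame. Call the beam on the photon's side the near beam, and the other the far beam. In the rest frame, let $\mathbf b$ point opposite to the far beam, and let $\psi$ be the angle between $\mathbf b$ and the photon.

With $C=\cos^2(\theta/2)$ we have $k\cdot P=xs/2$, $k\cdot p_{\rm far}=xsC/2$ and $P\cdot p_{\rm far}=s(1-xC)/2$. Therefore $\cos^2(\psi/2)=zC/(1-xC)$, or

$$
\tau\equiv\tan\frac\psi2=\frac{\tan(\theta/2)}{\sqrt z}.\tag{4}
$$

By momentum conservation, the near beam lies between the photon and $\mathbf b$. We choose the axis $\mathbf n$ that bisects these two directions. The photon and both beams then lie within $\psi/2$ of $\pm\mathbf n$.

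## III. Acceptance for arbitrary decays

In the rest frame, list the visible particles other than the tag and form their thrust along $\mathbf n$,

$$
T=\frac{\sum_i|\mathbf p_i\cdot\mathbf n|}{\sum_i|\mathbf p_i|}.\tag{5}
$$

We set $T=0$ for an empty list, and keep the event if $T<c$. The directions with $|\hat{\mathbf p}\cdot\mathbf n|\ge c$ form the *veto cone*, of half-angle $\theta_c=\arccos c$.

We make two assumptions about the measurement.

- Particles are chosen for the list by rotation-invariant criteria, such as species and thresholds in rest-frame momentum and velocity. Soft, slow or invisible particles can be left off.
- A chosen particle is missed only if it points into the veto cone, or at random with a probability independent of direction. The efficiency inside the cone is arbitrary.

Our result is that, for $1/\sqrt2<c<1$ and for every decay of $X$,

$$
\boxed{\ \mathrm{Prob}(T<c)\ \ge\ \frac{3c+c^3}{4}.\ }\tag{6}
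$$

The proof has three steps.

*Losses.* Direction-independent losses can be regarded as part of the decay. For a nonempty list the cut reads $\sum_i|\mathbf p_i|(|\hat{\mathbf p}_i\cdot\mathbf n|-c)<0$. Missing a particle inside the cone deletes a nonnegative term, so it cannot turn a passing event into a failing one. It is therefore enough to treat the complete list.

*Event shape.* Define

$$
\Theta=\frac{\sum_i|\mathbf p_i|\,\hat{\mathbf p}_i\hat{\mathbf p}_i^{T}}{\sum_i|\mathbf p_i|}.
$$

This matrix is positive semidefinite with unit trace, and the Cauchy–Schwarz inequality gives $T^2\le\mathbf n^T\Theta\,\mathbf n$. Let $\lambda$ be its largest eigenvalue. If $\lambda\le1/2$, then $T^2\le1/2$ and the event passes.

If $\lambda>1/2$, the corresponding axis $\pm\mathbf e$ is unique, and the other eigenvalues are at most $1-\lambda$. With $y=(\mathbf e\cdot\mathbf n)^2$,

$$
T^2\le\lambda y+(1-\lambda)(1-y)=\tfrac12+(2\lambda-1)\left(y-\tfrac12\right)\le\max\left(y,\tfrac12\right).\tag{7}
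$$

Since $c^2>1/2$, an event can fail only if $\lambda>1/2$ and $\mathbf e$ lies in the veto cone.

*Orientation.* The probability density for $\lambda>1/2$ with the axis along $\mathbf u$ is $\mathrm{tr}[\rho\,\Pi(\mathbf u)]$. Here $\Pi$ is a positive $3\times3$ matrix, obtained by summing products of decay amplitudes over the relevant final states.

The decay is rotation invariant, and $\mathbf e$ rotates with the event. So $\Pi(\mathbf u)$ is diagonal in the spin projection along $\mathbf u$, with entries that do not depend on $\mathbf u$. The entries for projections $+1$ and $-1$ are equal, because $\Pi(-\mathbf u)=\Pi(\mathbf u)$.

For a state with projection $\pm1$ along $\mathbf d$, the density is thus a nonnegative combination of $1+(\mathbf u\cdot\mathbf d)^2$ and $1-(\mathbf u\cdot\mathbf d)^2$. In terms of the Legendre polynomial $P_2$ it is

$$
\frac{p_0}{4\pi}\left[1+aP_2(\mathbf u\cdot\mathbf d)\right],\qquad -1\le a\le\tfrac12,
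$$

where $p_0\le1$ is the probability that $\lambda>1/2$. Its integral over the veto cone is

$$
p_0\left[1-c+\tfrac12c(1-c^2)\,aP_2(\mathbf n\cdot\mathbf d)\right].\tag{8}
$$

Because $-\tfrac12\le P_2\le1$, we have $aP_2\le\tfrac12$. Expression (8) is then at most $1-(3c+c^3)/4$. Averaging over the states in $\rho$ proves (6).

The bound is sharp. For $X\to\mu^+\mu^-$ with massless muons and $\theta\to0$, the distribution about $\mathbf n$ is $1+\cos^2\vartheta$ and equality holds. No cascade, shower or partly invisible decay has a lower efficiency than this one.

From now on we take $c=0.8$, for which the bound is $0.728$ and $\theta_c=0.644$. We fix the largest tag angle by requiring $\psi\le\theta_c$:

$$
\tan(\theta_2/2)=\sqrt z/3.\tag{9}
$$

The boost magnifies angles by at most $1/\sqrt z$. At the $Z$ pole with $m\ge30$ GeV, a massless particle within $0.1$ rad of a beam is therefore within $0.322+0.304<\theta_c$ of $\pm\mathbf n$. The beam holes thus satisfy our second assumption.

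The tag must also be isolated. We require less than $0.05\,m$ of other energy within $\delta=0.1$ rad of it in the laboratory. Repeating the orientation argument for the energy flow gives three nonnegative diagonal entries whose sum is at most $3m/4\pi$. Hence $\langle dE/d\Omega\rangle\le3m/4\pi$ in the rest frame.

A particle in the isolation cone has a rest-frame angle $\delta^*$ with $\tan(\delta^*/2)\le\sqrt z\tan(\delta/2)$. Its laboratory energy is smaller than its rest-frame energy. The mean energy in the cone is then at most $3mz\tan^2(\delta/2)$, and by Markov's inequality isolation fails with probability below $0.151z$. The total acceptance for any decay obeys

$$
A\ge0.728-0.151\,z.\tag{10}
$$

If a decay yields further candidate photons, each is tested separately, which can only add entries.

## IV. Backgrounds at the Z pole

We now set $s=m_Z^2$, so that $r=z$. We use $s_W^2=0.2315$, $\alpha=1/137$ for real and quasi-real photons, and $\hat\alpha=1/130$ at the hard vertices. Equation (2) becomes

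$$
\sigma(\gamma X)=25.4\ {\rm pb}\times\eta^2\,\frac{k_L^2+k_R^2}{2}\,K.\tag{11}
$$

We assume that photons can be tagged down to $0.1$ rad, and that electrons are seen down to $\theta_v=0.05$ rad. The tag must have more transverse momentum than unseen electrons can balance, so

$$
\theta_1=\max\left\{0.1,\ \arcsin\left[\theta_v(2-x)/x\right]\right\}.\tag{12}
$$

For a two-body recoil system, $T$ is the absolute cosine of its angle to $\mathbf n$. The cut therefore removes the Rutherford, Compton and final-state collinear poles together. We evaluate three remaining contributions to $b=d\sigma/dz$, taking no credit for isolation.

*Initial-state radiation.* At leading power in $\psi$ the tag factorizes from a Born process at energy $m$:

$$
b_I=\frac\alpha\pi K\,\frac{4\pi\hat\alpha^2}{3m^2}\,R,\qquad R=R_{\rm ann}+R_{ee}+R_{\gamma\gamma}.\tag{13}
$$

Let $\zeta=z/x$. We count all of the $s$-channel annihilation into $\mu$, $\tau$, neutrinos and five quarks, as though the cut rejected none of it. The Born couplings give

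$$
R_{\rm ann}=5.67-0.20\,\zeta+3.50\,\zeta^2 .
$$

$W$ exchange in the $\nu_e$ channel adds less than $0.1$ to this. Photon pairs passing the cut give $R_{\gamma\gamma}=\tfrac32(2\,{\rm artanh}\,c-c)=2.10$.

For Bhabha scattering, with $t=-vm^2$,

$$
R_{ee}=\frac32\int_{0.1}^{0.9}\!dv\left\{\frac{F_{LR}^2(t)}{v^2}+v^2F_{LR}^2(m^2)+\frac{(1-v)^2}{2}\sum_{h=L,R}\left[\frac{F_{hh}(t)}{v}-F_{hh}(m^2)\right]^2\right\}.
$$

Here $F_{hh'}(q^2)=1+a_{hh'}q^2/(q^2-m_Z^2)$, with $a_{LL}=0.405$, $a_{RR}=0.301$ and $a_{LR}=-0.349$. Using $F_{LR}(t)\le1$ and $F_{hh}(t)\le1+a_{hh}vz$ makes the integral elementary:

$$
R_{ee}\le18.65+0.364(1+0.349\zeta)^2+0.80(z+\zeta)+0.046(z+\zeta)^2 .
$$

*Radiative $Z$ decay.* Let $c_\gamma$ be the cosine of the angle between the fermion and the photon in the recoil frame. Averaged over orientations, $Z\to f\bar f\gamma$ has the distribution

$$
\frac{d\sigma}{dz\,dc_\gamma}=\frac\alpha\pi\,\Sigma\left[\frac{1+z^2}{x(1-c_\gamma^2)}-\frac x2\right].
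$$

The peak cross sections [16] give $\Sigma=\sum_f\sigma_fQ_f^2=15.4$ nb.

By crossing (3) and symmetrizing in $f\leftrightarrow\bar f$, the dependence on orientation is an average of factors $\tfrac34(1+\cos^2\theta_f)$, and so is at most $3/2$. The tag covers a fraction $\Delta$ of the sphere.

Averaging over the azimuth about $\mathbf n$ turns $1/(1\mp c_\gamma)$ into $1/(c_1\mp\cos\vartheta)$. Here $c_1=\cos(\psi/2)\ge3/\sqrt{10}$, so $\ln[(c_1+c)/(c_1-c)]\le2.465$. Integrating over $|\cos\vartheta|<c$ gives

$$
b_F\le\frac32\,\Delta\,\frac\alpha\pi\,\Sigma\left[2.465\,\frac{1+z^2}{x}-0.8\,x\right].\tag{14}
$$

On the peak, the resonant propagator is imaginary and the others are real, up to width corrections. Their interference is odd under reflection in the beam–photon plane, and it integrates to zero.

*Compton scattering with a lost photon.* The tag can also come from a quasi-real photon of the far beam that scatters on the near-beam lepton. At lowest order that lepton emerges along $\mathbf b$ and is vetoed. At $m=50$ GeV this removes about 1 nb from $b$. If the lepton first radiates an unseen collinear photon, it can leave the veto cone. This process is of higher order, but it is too large to ignore.

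Suppose the lepton keeps a fraction $\xi=x+fz$ of the beam energy, with $0<f<1$, and let $u=x/\xi$. At small angles the tag has transverse momentum $k_T\simeq x\tau m$. The leading-logarithm rate on each side is the product of the lepton spectrum, the photon flux [17] and the Compton cross section:

$$
db\lesssim\frac{\alpha L_1}{2\pi}\frac{1+\xi^2}{1-\xi}\,d\xi\;\cdot\;\frac{\alpha L_2}{\pi}\frac{dk_T^2}{k_T^2}\;\cdot\;\frac{2\pi\alpha^2}{k_T^2}\,\frac{u[1+(1-u)^2]}{\xi}.
$$

The logarithms are $L_1=\ln(k_T^2/m_e^2)\lesssim20$ and $L_2=L_1-2\ln y_\gamma\approx25$, where $y_\gamma$ is the energy fraction of the quasi-real photon. We take $L_1L_2=500$.

In the recoil frame the lepton has light-cone momentum $fm$ along $\mathbf b$. Its transverse momentum is $(1-f)k_T$, directed away from the tag. Its angle $\beta$ from $\mathbf b$ therefore satisfies $\tan(\beta/2)=x\tau(1-f)/f$. It passes the cut only if $\beta>\theta_c-\psi/2$, that is, only if

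$$
\frac1{1-f}<1+\frac{x\tau}{t_c},\qquad t_c=\tan\frac{\theta_c-\psi/2}{2}.
$$

We now use $u[1+(1-u)^2]\le1$, $(1+\xi^2)/\xi\le(1+x^2)/x$ and $d\xi/(1-\xi)=df/(1-f)$. Adding the two sides and putting $w=1/\tau$ gives

$$
b_C\lesssim\frac{4\alpha^4L_1L_2}{\pi}\,\frac{1+x^2}{x^3m^2}\int_3^{w_1}dw\;w\ln\left(1+\frac{x}{w\,t_c}\right),\qquad w_1=\sqrt z\cot\frac{\theta_1}{2}.\tag{15}
$$

The integrand varies slowly. We replace it by its largest value, $3\ln(1+2.05x)$, attained at $w=3$.

## V. FCC-ee Prospects

We take $\mathcal L=150\ {\rm ab}^{-1}$, corresponding to about $6\times10^{12}$ $Z$ bosons. We assume a crystal calorimeter with $\sigma_E/E=3\%/\sqrt{E/{\rm GeV}}\oplus0.5\%$ [18], and an energy spread of $0.13\%$ in each beam. The resolution in $z$ is then

$$
\sigma_z=x\,\frac{\sigma_E}{E}\oplus0.0013\sqrt{1+z^2}.
$$

Table I collects the inputs.

**Table I.** Tag angles (rad), signal and backgrounds (pb), and resolution.

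| $m$ (GeV) | $\theta_1$ | $\theta_2$ | $K$ | $\sigma/\eta^2$ | $R$ | $b_I$ | $b_F$ | $b_C$ | $\sigma_z$ |
|---|---|---|---|---|---|---|---|---|---|
| 30 | 0.100 | 0.218 | 1.76 | 45.1 | 27.0 | 11.9 | 2.1 | 22.1 | 0.0063 |
| 40 | 0.100 | 0.290 | 2.72 | 70.3 | 27.4 | 10.4 | 5.0 | 23.3 | 0.0058 |
| 50 | 0.100 | 0.362 | 4.00 | 106 | 28.1 | 10.1 | 10.5 | 26.0 | 0.0053 |
| 60 | 0.127 | 0.432 | 5.15 | 144 | 29.9 | 9.6 | 21.2 | 24.2 | 0.0046 |
| 70 | 0.195 | 0.501 | 6.28 | 205 | 36.0 | 10.3 | 43.3 | 21.6 | 0.0038 |
| 80 | 0.394 | 0.569 | 5.25 | 313 | 70.6 | 13.0 | 73.1 | 15.3 | 0.0029 |

Interference between $X$ and the continuum is smaller than the peak by a power of $\alpha$, and we neglect it. Weighting events by the normalized line shape $g(z)$ gives the significance

$$
\mathcal S=A\,\sigma(\gamma X)\sqrt{\frac{\mathcal L}{bW}},\qquad \frac1W=\int g^2\,dz,\qquad b=b_I+b_F+b_C.\tag{16}
$$

For a narrow boson $W=2\sqrt\pi\,\sigma_z$. Inserting the lower bound (10) for $A$ gives the first two columns of results in Table II.

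Further soft radiation leaves a fraction of roughly $\sigma_z^{\beta_e}(1+3\beta_e/4)\approx0.6$ in the peak, where $\beta_e=0.108$ [17]. We have not computed the backgrounds from $\pi^0$'s, misidentified electrons or two-photon processes. Nor have we computed the corrections of order $\psi^2$ and $\alpha_s$. To show the effect of such omissions, the "degraded" column halves the signal and doubles the background.

**Table II.** Reach in $10^3\eta$ for a narrow $X$ with any decay. The last column is the electroweak estimate described below.

| $m$ (GeV) | $2\sigma$ | $5\sigma$ | $2\sigma$, degraded | $2\sigma$, electroweak |
|---|---|---|---|---|
| 30 | 2.1 | 3.4 | 3.6 | 4.6 |
| 40 | 1.7 | 2.7 | 2.9 | 4.4 |
| 50 | 1.5 | 2.3 | 2.4 | 4.1 |
| 60 | 1.3 | 2.0 | 2.2 | 3.7 |
| 70 | 1.1 | 1.8 | 1.9 | 3.1 |
| 80 | 0.94 | 1.5 | 1.6 | 2.3 |

We compare this with the two existing decay-independent methods, treating each generously.

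The first is electroweak precision. Integrating out $X$ multiplies $g_Y^2$ at the $Z$ pole by $1+\eta^2/(1-r)$, and leaves $\alpha(0)$ and $G_F$ unchanged. Hence

$$
\delta\sin^2\theta_{\rm eff}=\frac{s_W^2c_W^4}{c_W^2-s_W^2}\,\frac{\eta^2}{1-r}=\frac{0.255\,\eta^2}{1-r},
$$

whose large-mass limit agrees with Ref. [3]. The last column of Table II assumes a total uncertainty of $3\times10^{-6}$ on this angle. That would require predicting $\alpha(m_Z)$ about ten times better than today. The resulting reach is similar to the GigaZ projection of Ref. [5]. Near 80 GeV the $Z$ line shape would add some sensitivity.

The second is inclusive recoil at a Higgs factory, as in Ref. [11]. Take $\sqrt s=250$ GeV, $5\ {\rm ab}^{-1}$, $|\cos\theta|<0.98$ and $m=50$ GeV. Grant this search our calorimeter, full acceptance, and no background other than $s$-channel annihilation. Then $\sigma=13.5\,\eta^2$ pb, $b=2.5$ pb and $W=0.020$, and (16) gives $\eta=3.9\times10^{-3}$ at $2\sigma$.

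Our statistical reach is thus better by a factor of two to three in $\eta$, or five to eight in $\eta^2$. In the degraded case the gain in $\eta$ is 1.3–1.7. Since the reach scales as $(bW)^{1/4}$, the background at 50–70 GeV would have to be about sixty times our estimate to remove the statistical advantage. A sampling calorimeter with $16\%/\sqrt E\oplus1\%$ weakens the reach at 50 GeV by a factor of 1.4.

A finite width $\Gamma_X$ divides $W$ by $e^{\nu^2}{\rm erfc}\,\nu$, where $\nu=z\Gamma_X/(m\sigma_z)$. For $\Gamma_X=0.01\,m$, the "wide" benchmark of Ref. [10], the reach weakens by 15% at 50 GeV and by 50% at 80 GeV.

The main experimental demand is a smooth photon spectrum. At the $2\sigma$ limit the signal is about $2\times10^{-4}$ of the background under the peak. If spurious narrow features could be excluded only at the $10^{-3}$ level, most of the gain would be lost. Settling this requires a detector study.

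## VI. Outlook

The $\gamma X$ search of Ref. [3] needs no assumption about how $X$ decays. The dimuon branching fraction, which can be arbitrarily small, is replaced by the guaranteed acceptance (10). At the FCC-ee $Z$ run we estimate a statistical reach of $\eta=(0.9\text{–}2.1)\times10^{-3}$ for masses of 30–80 GeV. This is more than an order of magnitude below present decay-independent limits, and it covers most of the range suggested by loop estimates. Dedicated searches remain more sensitive to their own final states.

The bound (6) holds at any collision energy, so it also applies to forward tags at the ILC. We have not evaluated the backgrounds there, and we claim no numerical improvement above $m_Z$. For a scalar the same proof has $a=0$ and gives an acceptance of at least $c$, which may be useful in Higgs recoil measurements.

## References

1. B. Holdom, Phys. Lett. B **166**, 196 (1986).
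2. K. R. Dienes, C. Kolda and J. March-Russell, Nucl. Phys. B **492**, 104 (1997).
3. J. Kumar and J. D. Wells, Phys. Rev. D **74**, 115017 (2006).
4. LHCb Collaboration, Phys. Rev. Lett. **124**, 041801 (2020); CMS Collaboration, Phys. Rev. Lett. **124**, 131802 (2020).
5. D. Curtin, R. Essig, S. Gori and J. Shelton, arXiv:1412.0018.
6. M. Karliner, M. Low, J. L. Rosner and L.-T. Wang, arXiv:1503.07209.
7. Y. C. San, M. Perelstein and P. Tanedo, arXiv:2205.10304.
8. S. Airen, E. Broadberry, G. Marques-Tavares and L. Ricci, arXiv:2412.09681.
9. M. Berggren, arXiv:2604.02245.
10. A. Hook, E. Izaguirre and J. G. Wacker, arXiv:1006.0973.
11. J. Liu, X.-P. Wang and F. Yu, arXiv:1704.00730.
12. B. Lampe, Phys. Lett. B **301**, 435 (1993); V. Mateu and G. Rodrigo, arXiv:1307.3513.
13. D. M. Hofman and J. Maldacena, JHEP **05**, 012 (2008).
14. G. Parisi, Phys. Lett. B **74**, 65 (1978); J. F. Donoghue, F. E. Low and S.-Y. Pi, Phys. Rev. D **20**, 2759 (1979).
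15. F. A. Berends, R. Kleiss, P. De Causmaecker, R. Gastmans and T. T. Wu, Phys. Lett. B **103**, 124 (1981); R. Kleiss, Phys. Lett. B **180**, 400 (1986).
16. ALEPH, DELPHI, L3, OPAL and SLD Collaborations, Phys. Rept. **427**, 257 (2006).
17. V. M. Budnev, I. F. Ginzburg, G. V. Meledin and V. G. Serbo, Phys. Rept. **15**, 181 (1975); E. A. Kuraev and V. S. Fadin, Sov. J. Nucl. Phys. **41**, 466 (1985).
18. A. Ilg, arXiv:2510.26195; M. T. Lucchini *et al.*, arXiv:2008.00338.
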